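\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Localisation and criticality for the disordered DGC]{Localisation and critical behaviour of the disordered long-range Discrete Gaussian Chain}
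\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalhoub, Dario, Faipeur and Le Ny showed that the long-range Discrete Gaussian Chain in a random field is delocalised for decay exponents $\alpha>3/2$. For $\alpha\le3/2$ they bounded the second moment of the height by $(\ln N)^2$. We find its exact order in this remaining range, at every temperature, for every disorder strength and for every centred i.i.d.\ field of finite variance. For $\alpha<3/2$ it is bounded, as they predicted. For $\alpha=3/2$ it is of order $\ln N$, and a central limit theorem holds. Shift-covariant Gibbs measures with a first moment exist if and only if $\alpha<3/2$. At $\alpha=3/2$ and for Gaussian fields we also prove a transition in the disorder strength. At strong disorder the second moment is asymptotic to that of the real-valued chain, and at weak disorder and low temperature it is not.
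\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models and motivations}

The long-range Discrete Gaussian Chain (DGC) is a random function $\phi:\Z\to\Z$ in which each pair of sites pays an energy proportional to $(\phi(x)-\phi(y))^2/|x-y|^\alpha$. For $\alpha<2$, raising an interval of length $\ell$ by one unit costs an energy of order $\ell^{2-\alpha}$. An independent random field changes this cost by an amount of order $\ell^{1/2}$. The argument of Imry and Ma~\cite{IM75} therefore singles out the exponent $\alpha=3/2$.

Chalhoub, Dario, Faipeur and Le Ny~\cite{CDFL26} described the regime $\alpha>3/2$, where the field dominates. There the height grows like a power of the volume and has the same asymptotics as in the real-valued model. In the terminology of Garban~\cite{Gar23}, the integers are \emph{invisible}. Their comparison with the real-valued model loses a constant at each dyadic scale. For $\alpha\le3/2$ this loss exceeds the real-valued height itself, and it was not known whether the chain is localised.

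In this article we treat the whole range $1<\alpha\le3/2$.

\subsection{Framework and results}

\subsubsection{Disordered Gibbs measures}
We keep the setting of~\cite{CDFL26}. The disorder $(\eta_x)_{x\in\Z}$ is i.i.d.\ with $\bbE[\eta_0]=0$ and $\bbE[\eta_0^2]=1$. Let $\Lambda_N:=\{-N,\dots,N\}$, $\alpha>1$ and $\lambda,\beta\in(0,\infty)$. On the functions $\phi:\Z\to\Z$ vanishing outside $\Lambda_N$, consider the probability measure
\[
\mu_N^\eta(\phi)\propto\exp\Bigg(-\frac\beta2\sum_{\{x,y\}\subset\Z,\ x\ne y}\frac{(\phi(x)-\phi(y))^2}{|x-y|^\alpha}+\beta\lambda\sum_{x\in\Lambda_N}\eta_x\phi(x)\Bigg).
\]
We write $\phi_N$ for a height function with the annealed law $\mathbb P(d\eta)\mu_N^\eta(d\phi)$, and set
\[
v_N:=\bbE\big[\mu_N^\eta[\phi(0)^2]\big].
\]
A \emph{shift-covariant Gibbs measure} is a measurable map $\eta\mapsto\mu^\eta$ with the following properties. Each $\mu^\eta$ is a probability measure on $\Omega_\alpha:=\{\phi\in\Z^\Z:\sum_{y\ne0}|y|^{-\alpha}|\phi(y)|<\infty\}$. For almost every $\eta$ it satisfies the DLR equations of the model. Finally, the law $\mathbb P(d\eta)\mu^\eta(d\phi)$ is invariant under simultaneous translations of $\eta$ and $\phi$. This is equivalent to~\cite[Definition 3.3]{CDFL26}.

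\subsubsection{Results}
Our first theorem is the localisation predicted in~\cite[Section 1.1]{CDFL26}.

\begin{theorem}[Localisation]\label{thm:loc}
For every $\alpha\in(1,3/2)$, $\beta>0$ and $\lambda>0$, one has $\sup_Nv_N<\infty$.
\end{theorem}

The second gives the exact threshold in infinite volume. The case $\alpha>3/2$ is~\cite[Theorem 1.3]{CDFL26}.

\begin{theorem}[Threshold for shift-covariant Gibbs measures]\label{thm:gibbs}
Let $\alpha>1$, $\beta>0$ and $\lambda>0$. A shift-covariant Gibbs measure with $\bbE[\mu^\eta[|\phi(0)|]]<\infty$ exists if and only if $\alpha<3/2$. In that case there is one with $\bbE[\mu^\eta[\phi(0)^2]]<\infty$.
\end{theorem}

We next quantify the delocalisation at the critical exponent.

\begin{theorem}[Typical height and central limit theorem at criticality]\label{thm:crit}
Let $\alpha=3/2$, $\beta>0$ and $\lambda>0$. There are constants $0<c<C<\infty$ such that, for all large $N$,
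\begin{equation}\label{eq:order}
c\ln N\le v_N\le C\ln N.
\end{equation}
Moreover, $\phi_N(0)/\sqrt{v_N}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

For the real-valued chain with $\alpha=3/2$, the second moment of the height is asymptotic to $\lambda^2\ln N/(8\pi^2)$. Indeed, the Green's function on $\Z$ is asymptotic to $(4\pi)^{-1}|x|^{-1/2}$, and killing outside $\Lambda_N$ changes it by $O(N^{-1/2})$. One may ask whether the invisibility of the integers extends to $\alpha=3/2$. The answer depends on the disorder strength.

\begin{theorem}[Invisibility and visibility of the integers at criticality]\label{thm:trans}
Let $\alpha=3/2$ and let $\eta_0$ be a standard Gaussian. There are absolute constants $c>0$ and $0<\lambda_0<\lambda_1<\infty$ such that:
\begin{enumerate}
\item if $\lambda\ge\lambda_1$ and $\beta>0$, then $\displaystyle\lim_{N\to\infty}\frac{v_N}{\ln N}=\frac{\lambda^2}{8\pi^2}$;
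\item if $0<\lambda\le\lambda_0$ and $\beta\ge e^{1/\lambda}$, then $\displaystyle\limsup_{N\to\infty}\frac{v_N}{\ln N}\le e^{-c/\lambda}<\frac{\lambda^2}{8\pi^2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We add two comments on the scope of these statements.
\begin{itemize}
\item The bounds in Theorem~\ref{thm:loc}, in~\eqref{eq:order} and in Theorem~\ref{thm:trans}(2) are uniform as $\beta\to\infty$, so they also hold for ground states.
\item Outside the regime of Theorem~\ref{thm:trans}(1), we do not prove that $v_N/\ln N$ converges. We also do not prove that a single value of $\lambda$ separates the two behaviours.
\end{itemize}
\end{remark}

Table~\ref{tab} summarises the results. Together with~\cite[Theorem 1.7]{CDFL26}, they give the order of $v_N$ for every $\alpha>1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$v_N$ & $\Z$-valued, \cite{CDFL26} & $\Z$-valued, this article & $\R$-valued\\ \hline
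$\alpha\in(1,3/2)$ & $O((\ln N)^2)$ & bounded & bounded\\ \hline
$\alpha=3/2$ & $O((\ln N)^2)$ & $\asymp\ln N$ & $\asymp\ln N$\\ \hline
\end{tabular}
\medskip
\caption{The second moment of the height, for any $\beta>0$ and $\lambda>0$.}\label{tab}
\end{table}

\subsection{Related works}

\textit{The chain without disorder.} For $\lambda=0$ the critical exponent is $\alpha=2$. At this exponent Fr\"ohlich and Zegarlinski~\cite{FZ91} proved localisation at low temperature, and Garban~\cite{Gar23} proved invisibility of the integers at high temperature for suitable couplings. See~\cite{CDL24} for $\alpha>2$. Theorem~\ref{thm:trans} is an analogue of this transition, driven by the disorder. For $\alpha<2$, localisation follows from Gaussian domination~\cite{Gar23}, which fails once an external field is present.

\smallskip
\textit{Long-range random field Ising models.} Aizenman and Wehr~\cite{AW90} ruled out long-range order for $\alpha\ge3/2$. Order at low temperature and weak disorder was obtained in~\cite{COP09} for part of the range $\alpha<3/2$, and in~\cite{DHM24} for all of it.

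\smallskip
\textit{Interface models with a disorder.} Dario, Harel and Peled~\cite{DHP23} proved that the nearest-neighbour integer-valued Gaussian free field in a random field is localised in dimensions $d\ge3$ at low temperature and weak disorder. They left the other parameters open. Bovier and K\"ulske~\cite{BK94} had treated a related model in the same regime, using the renormalisation method of~\cite{BK88}. Theorem~\ref{thm:loc} differs from these results in having no small parameter. In the physics literature, roughening caused by the competition between a lattice and a disorder is discussed in~\cite{BG92,EN98}.

\subsection{Sketch of proof}

We work on a torus and return to $\Lambda_N$ by monotonicity. Let $q_r$ be the annealed second moment of the average height on a block of length $r$. The estimates of~\cite{CDFL26} correspond to $q_r-q_{2r}\le C$, and localisation requires a summable bound.

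In Section~\ref{sec:loc} we remove from the couplings a mean-field interaction inside the blocks of length $2r$. Extracting hierarchical pieces from a long-range interaction goes back to Dyson~\cite{Dys69}; see also~\cite{Hut22}. The remaining model is still ferromagnetic, so its free energy is a supermodular function of the field. The greedy bound for such functions~\cite{Edm70,Bac19} dominates it by a sum of one-block terms, with equality for constant fields. These terms are concentrated, in the spirit of~\cite{AW90,DZ24}. A non-constant height profile therefore gains almost nothing over the best constant one, while it must pay the mean-field energy. This gives $q_r-q_{2r}\le Cr^{-\delta}(1+\sqrt{q_1})$ with $\delta>0$.

Section~\ref{sec:crit} treats $\alpha=3/2$. We use the discrete displacement convexity of entropy~\cite{KL19,GRST19} to bound the response of the interface to a change of field, uniformly in the field. This lets us approximate $\phi_N(0)$ by a sum of independent contributions from annuli.

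In Section~\ref{sec:strong} we use that the difference between the interface and the real-valued ground state $u$ depends only on $u$ modulo $1$. At strong disorder, $u$ modulo $1$ forgets the macroscopic modes of $u$. A similar loss of information was found for the planar free field by Garban and Sep\'ulveda~\cite{GS20}. Here we deduce it from~\cite{FZ91} and an inequality of Regev and Stephens-Davidowitz~\cite{RSD17}. Free energy differences are then noise sensitive, and hence superconcentrated by the mechanism described in~\cite{Cha14}.

Section~\ref{sec:weak} turns the greedy bound into an induction on scales at weak disorder.

\subsection{Convention for constants}
The letters $C,c$ stand for positive constants whose value may change at each occurrence. Unless we say otherwise, they may depend on $\alpha$, $\lambda$, the law of $\eta_0$ and a lower bound for $\beta$. We write $a\asymp b$ for $ca\le b\le Ca$.

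\section{Notation and preliminary results}

\subsection{Notation}
From now on $\alpha\in(1,3/2]$ and $\sigma:=\alpha-1$. Thermal expectations are denoted by $E$ and annealed ones by $\bfE=\bbE E$. We write $\|\cdot\|_2$ for the annealed $L^2$-norm, $\|\cdot\|$ for the Euclidean norm and $\bar f_I$ for the average of $f$ on $I$. Real numbers are identified with constant functions.

Let $V$ be a finite interval of $\Z$, or the torus $\T=\T_M=\Z/M\Z$ with $M$ a power of $2$. We identify $\T$ with $\{-M/2+1,\dots,M/2\}$. Let $d$ be the graph distance on $V$ and $J_{xy}:=d(x,y)^{-\alpha}$. Define
\[
A_V(x,y):=-J_{xy}\quad(x\ne y),\qquad A_V(x,x):=2\sum_{j\ge1}j^{-\alpha},\qquad\kappa_V:=A_V\one .
\]
Then $\ip f{A_Vf}=\sum_{\{x,y\}}J_{xy}(f(x)-f(y))^2+\sum_x\kappa_V(x)f(x)^2$. For an interval $I$,
\[
\kappa_I(x)\asymp d(x,\Z\setminus I)^{-\sigma},\qquad\Capa(I):=\sum_{x\in I}\kappa_I(x)\asymp|I|^{1-\sigma}.
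\]
The restriction of $A_\T$ to an arc $I$ with $|I|\le M/2$ is $A_I$, and $\ip{\one_I}{A_\T\one_I}\le\Capa(I)$ for every arc. The function $\kappa_\T$ is a constant of order $M^{-\sigma}$. For $k\in\frac{2\pi}M\Z\cap(-\pi,\pi]$, put $\hat f(k):=\sum_xf(x)e^{ikx}$ and $|k|_M:=|k|+1/M$. The eigenvalues of $A_\T$ are
\begin{equation}\label{eq:symbol}
a(k)=\kappa_\T+\sum_{x\ne0}(1-\cos kx)J_{0x}\asymp|k|_M^\sigma .
\end{equation}
When $\alpha=3/2$, comparison with an integral gives $a(k)=\sqrt{8\pi|k|}+O(|k|+M^{-1/2})$.

For $r\le M$ a power of $2$, the \emph{$r$-blocks} are the arcs $\{jr,\dots,(j+1)r-1\}$. The projection $\Pi_r$ replaces a function by its averages on these blocks.

\subsection{Ferromagnetic Gaussian weights}
We call a symmetric matrix $A$ indexed by a finite set $V$ \emph{ferromagnetic} if its off-diagonal entries are non-positive and $A\one>0$. For $h\in\R^V$ and $\phi\in\Z^V$, set
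\[
\mathcal H^h(\phi):=\tfrac12\ip\phi{A\phi}-\ip h\phi,\qquad F(h):=\frac1\beta\ln\sum_\phi e^{-\beta\mathcal H^h(\phi)},\qquad\mu^h\propto e^{-\beta\mathcal H^h}.
\]
The function $F$ is convex and $m(h):=\nabla F(h)$ is the mean of $\mu^h$. We write $m^V$ when $A=A_V$. The measure $\mu_N^\eta$ corresponds to $A=A_{\Lambda_N}$ and $h=\lambda\eta$. We use four standard facts.
\begin{itemize}
\item[(G1)] If $\phi\sim\mu^h$ and $v\in\Z^V$, then $\phi+v\sim\mu^{h+Av}$.
\item[(G2)] The measure $\mu^h$ is stochastically increasing in $h$, and $\partial_x\partial_yF\ge0$ (FKG inequality).
\item[(G3)] Given $\phi$ outside $I\subset V$, its law on $I$ is the measure with matrix $A|_I$ and field $h+b$, where $b(x)=\sum_{y\notin I}|A(x,y)|\phi(y)$.
\item[(G4)] For a random $\chi\in\Z^V$ with finite second moments, $\beta^{-1}\Ent(\chi)-E\mathcal H^h(\chi)\le F(h)$, with equality if $\chi\sim\mu^h$. Here $\Ent$ is the Shannon entropy.
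\end{itemize}
By (G1) and (G2),
\begin{equation}\label{eq:comp}
|f|\le tA\one\quad\Longrightarrow\quad\max_x|m_x(h+f)-m_x(h)|\le\lceil t\rceil .
\end{equation}
The next estimate is a version of~\cite[Lemmas 3.5 and 5.2]{CDFL26}.

\begin{lemma}\label{lem:balance}
Let $\phi\sim\mu^h$, $v\in\Z^V$ and $R:=\ip{h-A\phi}v$. Then
\[
|ER|\le\tfrac12\ip v{Av},\qquad(ER^2)^{1/2}\le\tfrac12\ip v{Av}+2/\beta .
\]
\end{lemma}

\begin{proof}
The changes of variables $\phi\mapsto\phi\pm v$ give $Ee^{\pm\beta R}=e^{\beta\ip v{Av}/2}$. Apply Jensen's inequality for the first bound and Markov's inequality for the second.
\end{proof}

\subsection{The contribution of one scale}
The \emph{torus model} is the one with $A=A_\T$ and $h=\lambda\eta$. Its annealed law is translation invariant. Hence $\bfE\ip\phi f^2=\sum_k\nu(k)|\hat f(k)|^2$ with $\nu(k):=M^{-2}\bfE|\hat\phi(k)|^2$. We set
\[
q_r:=M^{-1}\bfE\|\Pi_r\phi\|^2,\qquad\text{so that}\qquad q_r\le q_1=\bfE\phi(0)^2<\infty .
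\]

\begin{lemma}\label{lem:shell}
In the torus model, $|\bfE\phi(0)|\le1/2$ and $\nu(\{s\le|k|_M\le2s\})\le C$ for every $s>0$. If $I,I'$ are arcs of length at least $r$ inside an arc of length $R$, then
\begin{equation}\label{eq:arcs}
\bfE\bar\phi_I^2\le C\ln(2M/r),\qquad\bfE(\bar\phi_I-\bar\phi_{I'})^2\le C\ln(2R/r).
\end{equation}
\end{lemma}

\begin{proof}
The bound on the mean is Lemma~\ref{lem:balance} with $v=\one$. For an arc $I$ of length $\ell$, the same lemma gives
\begin{equation}\label{eq:spec}
\sum_k\nu(k)a(k)^2|\hat\one_I(k)|^2=\bfE\ip\phi{A_\T\one_I}^2\le C(\ell+\ell^{2-2\sigma})\le C\ell^{2-2\sigma}.
\end{equation}
We have $|\hat\one_I(k)|\ge2\ell/\pi$ for $|k|\le\pi/\ell$. Taking $\ell\asymp1/s$ and using~\eqref{eq:symbol} gives the bound on $\nu$. The two linear forms in~\eqref{eq:arcs} have Fourier transforms bounded by $C\min(1,(r|k|)^{-1})$ and $C\min(R|k|,1,(r|k|)^{-1})$. Summing over dyadic values of $s$ gives~\eqref{eq:arcs}.
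\end{proof}

\subsection{Maximal functions}
Let $f^*(y)$ be the largest average of $|f|$ over an interval or arc containing $y$. Functions on an interval are extended by $0$. The Hardy--Littlewood inequality states that $\|f^*\|\le C\|f\|$ with an absolute constant. Put $f^\#(r):=f^*(r+1)+f^*(-r-1)$. Suppose $\Lambda_r\subset V$, with $r\le M/8$ if $V=\T$. On each side of $\Lambda_r$, the weights $J_{xy}$ decrease as $y$ moves away from $x$, up to the antipode of $x$ on the torus. A summation by parts therefore gives
\begin{equation}\label{eq:max}
\sum_{y\in V\setminus\Lambda_r}J_{xy}|f(y)|\le\kappa_{\Lambda_r}(x)f^\#(r),\qquad x\in\Lambda_r .
\end{equation}

\subsection{Entropy and the sequential coupling}\label{sec:knothe}
Order $V$. In the \emph{sequential} (Knothe) coupling of two laws on $\Z^V$, the pairs $(\phi(x),\phi'(x))$ are drawn in turn. Each is drawn from the quantile coupling of the two conditional laws given the respective pasts. Let $\mathcal P_x$ denote the joint past at $x$. If each $\chi(x)$ is a function of $(\phi(x),\phi'(x))$, the chain rule gives
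\begin{equation}\label{eq:chain}
\Ent(\chi)\ge\sum_x\Ent(\chi(x)\mid\mathcal P_x),\qquad\text{with equality for }\chi=\phi\text{ and }\chi=\phi'.
\end{equation}
We need the following result of Gozlan, Roberto, Samson and Tetali~\cite[Theorem 8]{GRST19}. If $(X,X')$ is the quantile coupling of two finitely supported laws on $\Z$, then
\begin{equation}\label{eq:GRST}
\Ent\big(\lfloor\tfrac{X+X'}2\rfloor\big)+\Ent\big(\lceil\tfrac{X+X'}2\rceil\big)\ge\Ent(X)+\Ent(X').
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $A=A_V$ and $h,f\in\R^V$. There is a coupling of $\phi\sim\mu^h$ and $\phi'\sim\mu^{h+f}$ for which $D:=\phi'-\phi$ satisfies $E\mathcal E(D)\le2E\ip{|f|}{|D|+1}$, where
\[
\mathcal E(D):=\sum_{\{x,y\}}J_{xy}(|D(x)-D(y)|-1)_+^2+\sum_x\kappa_V(x)(|D(x)|-1)_+^2 .
\]
\end{lemma}

\begin{proof}
First condition both measures on $[-R,R]^V$ and couple them sequentially. Let $\chi:=\phi+\lfloor D/2\rfloor$ and $\chi':=\phi+\lceil D/2\rceil$, which lie in the same box. By~\eqref{eq:chain} and~\eqref{eq:GRST}, $\Ent(\chi)+\Ent(\chi')\ge\Ent(\phi)+\Ent(\phi')$. So (G4), applied in the box, gives
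\[
0\le E\big[\mathcal H^h(\chi)+\mathcal H^{h+f}(\chi')-\mathcal H^h(\phi)-\mathcal H^{h+f}(\phi')\big]=E\big[\ip f{\lfloor D/2\rfloor}-\ip{\lfloor D/2\rfloor}{A\lceil D/2\rceil}\big].
\]
The increments of $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$ between $x$ and $y$ differ by at most $1$ and sum to $j:=D(x)-D(y)$. Their product is thus $\lfloor j^2/4\rfloor\ge(|j|-1)_+^2/4$. The same holds for their values at one site, so $\ip{\lfloor D/2\rfloor}{A\lceil D/2\rceil}\ge\mathcal E(D)/4$. This proves the bound for the conditioned measures. Let $R\to\infty$ along a subsequence, using Fatou's lemma on the left and uniform integrability on the right.
\end{proof}

\subsection{Block free energies}
Let $A$ be a ferromagnetic matrix on $\T$ whose row sums all equal $\kappa$. For $h\in\R^\T$ and an $r$-block $B$, define
\[
g_B(t):=\frac1r\int_0^t\sum_{x\in B}m_x(h+\kappa s)\,ds,\qquad t\in\R .
\]

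\begin{lemma}[Decoupling of blocks]\label{lem:block}
The following properties hold.
\begin{enumerate}
\item The function $g_B$ is convex, and $g_B(t+1)=g_B(t)+g_B(1)+t$.
\item If $\psi$ takes the constant value $\psi_B$ on each $r$-block $B$, then
\[
F(h+\kappa\psi)\le F(h)+\kappa r\sum_Bg_B(\psi_B),
\]
with equality if $\psi$ is constant.
\item If $0\le t-s\le1$, then $\partial_{h_y}(g_B(t)-g_B(s))=c_{By}/(\kappa r)$, where
\[
c_{By}\ge0,\qquad\sum_Bc_{By}\le1,\qquad\sum_yc_{By}=r(g_B'(t)-g_B'(s))\le r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (G2) and (G1), $g_B'$ is non-decreasing and $g_B'(t+1)=g_B'(t)+1$. This gives (1).

For (2), let $\psi^s:=\max(-s,\min(\psi,s))$ for $s\ge0$. Since $-s\le\psi^s\le s$, (G2) gives for almost every $s$
\begin{align*}
\frac1\kappa\frac d{ds}F(h+\kappa\psi^s)&=\sum_{x:\psi(x)>s}m_x(h+\kappa\psi^s)-\sum_{x:\psi(x)<-s}m_x(h+\kappa\psi^s)\\
&\le\sum_{x:\psi(x)>s}m_x(h+\kappa s)-\sum_{x:\psi(x)<-s}m_x(h-\kappa s),
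\end{align*}
with equality if $\psi$ is constant. Integrate over $s\in(0,\infty)$.

For (3), we have $c_{By}=\kappa\int_s^t\sum_{x\in B}\partial_x\partial_yF(h+\kappa s')\,ds'\ge0$. The sum over $B$ is $m_y(h+\kappa t)-m_y(h+\kappa s)$, which is at most $1$ by~\eqref{eq:comp}. The sum over $y$ is computed in the same way.
\end{proof}

\section{Localisation for $\alpha<3/2$}\label{sec:loc}

\subsection{Localisation on the torus}

\begin{proposition}\label{prop:torus}
If $\alpha<3/2$, then $q_1\le C$ uniformly in $M$.
\end{proposition}

\begin{proof}
Let $\delta:=(1-2\sigma)/3>0$ and $h=\lambda\eta$. Fix a power of two $r\le M/2$, and set
\[
b:=(2r)^{-\sigma},\qquad A':=A_\T+b\Pi_{2r}.
\]
The non-zero entries of $b\Pi_{2r}$ equal $(2r)^{-\alpha}$ and join sites at distance less than $2r$. So $A'$ is ferromagnetic, with row sums $\kappa=b+\kappa_\T\asymp b$. Let $F$ and $F'$ be the free energies for $A_\T$ and $A'$. Let $g_B$ be the functions of Lemma~\ref{lem:block} for $A'$ and the $r$-blocks. Translations by $2r$ and the reflection $x\mapsto-1-x$ preserve $A'$ and act transitively on the $r$-blocks. Hence the $g_B$ all have the same law. Write $g:=\bbE g_B$.

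\smallskip
\underline{Step 1: concentration.} Let $t\in[0,1]$. By Lemma~\ref{lem:block}(3), replacing $\eta_y$ by $\eta_y'$ changes the vector $(g_B(t))_B$ by at most $\lambda|\eta_y-\eta_y'|/(\kappa r)$ in $\ell^1$, and so in $\ell^2$. The Efron--Stein inequality gives $\sum_B\Var g_B(t)\le M\lambda^2/(\kappa r)^2$. Thus
\[
\Var g_B(t)\le\frac{\lambda^2}{\kappa^2r}\le Cr^{-3\delta}.
\]
Let $Z_B:=\sup_{[0,1]}|g_B-g|$. The derivatives of $g_B$ and $g$ increase by $1$ on $[0,1]$. Both functions are therefore within $1/j$ of their linear interpolations on a grid of mesh $1/j$. With $j=\lceil r^\delta\rceil$ we get
\begin{equation}\label{eq:ZB}
\|Z_B\|_2\le2/j+C(jr^{-3\delta})^{1/2}\le Cr^{-\delta}.
\end{equation}
By Lemma~\ref{lem:block}(1), $|g_B(t)-g(t)|\le(|t|+2)Z_B$ for all $t\in\R$.

\smallskip
\underline{Step 2: reduction to constant fields.} For $t\in\R$ we have $\frac12\|\Pi_{2r}\phi\|^2-t\ip\one\phi\ge-\frac12Mt^2$. It follows that $F'(h+bt)\le F(h)+\frac b2Mt^2$. Taking expectations and using the equality case of Lemma~\ref{lem:block}(2),
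\[
\kappa Mg(bt/\kappa)\le\bbE F(h)-\bbE F'(h)+\tfrac b2Mt^2 .
\]
Apply this with $t=\psi_B$ on each block. By Lemma~\ref{lem:block}(2), simultaneously for all $\psi$ constant on the $r$-blocks,
\begin{equation}\label{eq:allpsi}
F'(h+b\psi)\le F'(h)-\bbE F'(h)+\bbE F(h)+\frac b2\|\psi\|^2+\kappa r\sum_B(|\psi_B|+2)Z_B .
\end{equation}

\smallskip
\underline{Step 3: conclusion.} Sample $\phi$ from the torus model and let $\Psi:=\Pi_r\phi$, which takes values in $r^{-1}\Z$. Since $\ip\Psi\phi=\|\Psi\|^2$, each possible value $\psi$ of $\Psi$ satisfies
\[
E\Big[\one_{\{\Psi=\psi\}}\exp\Big(\beta\big(b\|\Psi\|^2-\tfrac b2\|\Pi_{2r}\phi\|^2-F'(h+b\Psi)+F(h)\big)\Big)\Big]\le1 .
\]
Multiply by the weights $\prod_B(4+4r^2\psi_B^2)^{-1}$, whose sum is at most $1$, and sum over $\psi$. Jensen's inequality gives
\[
bMq_r-\frac b2Mq_{2r}\le\bfE\big[F'(h+b\Psi)-F(h)\big]+\frac M{\beta r}\ln(4+4r^2q_r).
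\]
Insert~\eqref{eq:allpsi} with $\psi=\Psi$, and use~\eqref{eq:ZB} and the Cauchy--Schwarz inequality. After division by $bM/2$,
\[
q_r-q_{2r}\le Cr^{-\delta}(1+\sqrt{q_r})+Cr^{\sigma-1}\ln(4+4r^2q_r)\le Cr^{-\delta}(1+\sqrt{q_1}).
\]
We have $q_M\le C$ by~\eqref{eq:arcs}. Summing over $r$ gives $q_1\le C(1+\sqrt{q_1})$, and so $q_1\le C$.
\end{proof}

\subsection{Dirichlet boundary condition}
Theorem~\ref{thm:loc} follows from Proposition~\ref{prop:torus} and the next lemma.

\begin{lemma}\label{lem:dirichlet}
For $\alpha\le3/2$ and $M\ge16N$, one has $v_N\le C(1+q_1)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Sample $\phi$ from the torus model and condition on its values outside $\Lambda_N$. Let $b$ be the field given by (G3) and $t:=\lceil\max_{\Lambda_N}|b|/\kappa_{\Lambda_N}\rceil$. By (G1) and (G2), $\mu_N^\eta$ lies stochastically between the conditional laws of $\phi-t$ and $\phi+t$. Hence $v_N\le2\bfE(|\phi(0)|+t)^2$. By~\eqref{eq:max}, $t\le1+\phi^\#(N)$. Translation invariance and the maximal inequality give $\bfE\phi^*(y)^2\le Cq_1$ for every $y$.
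\end{proof}

\subsection{Shift-covariant Gibbs measures}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
In view of~\cite[Theorem 1.3]{CDFL26}, two cases remain.

\underline{Case 1: $\alpha<3/2$.} Extend the pair $(\eta,\phi)$ of the torus model periodically to $\Z$. By Proposition~\ref{prop:torus}, these laws are tight as $M\to\infty$. A subsequential limit is translation invariant, has first marginal $\mathbb P$ and satisfies $\bfE\phi(0)^2<\infty$. In particular, $\phi\in\Omega_\alpha$ almost surely.

Fix an interval $I$. The conditional law in (G3) is continuous in $\lambda\eta+b$. The contribution to $b$ of the sites at distance more than $R$ from $I$ is $O(R^{-\sigma})$ in $L^1$, uniformly in $M$. So (G3), tested against bounded continuous local functions of $\eta$ and $\phi|_{I^c}$, passes to the limit. The conditional law of $\phi$ given $\eta$ is the required measure.

\smallskip
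\underline{Case 2: $\alpha=3/2$.} Suppose that such a measure exists. Let $A_\Z$ be defined by the same formula as $A_V$, and let $I=\{1,\dots,\ell\}$. Apply Lemma~\ref{lem:balance} conditionally on $\phi|_{I^c}$. Since $\Capa(I)\asymp\sqrt\ell$ and a Gaussian variable is unbounded, the central limit theorem gives, for large $\ell$,
\begin{equation}\label{eq:lowerflux}
\bfE|\ip\phi{A_\Z\one_I}|\ge\bbE\Big(\lambda\Big|\sum_{x\in I}\eta_x\Big|-\frac12\Capa(I)\Big)_+\ge c\sqrt\ell .
\end{equation}
The function $\zeta:=A_\Z\one_I/\Capa(I)$ has sum $0$ and $\ell^1$-norm $2$. Its discrete gradient has $\ell^1$-norm $O(\ell^{-1/2})$, since $A_\Z$ is bounded on $\ell^1$. By the ergodic theorem, $\phi^{(n)}(x):=\frac1n\sum_{j=1}^n\phi(x+j)$ converges in $L^1$ to a variable $\phi^\infty$ which does not depend on $x$. Writing $\ip\zeta\phi=\ip\zeta{\phi-\phi^{(n)}}+\ip\zeta{\phi^{(n)}-\phi^\infty}$, we get
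\[
\bfE|\ip\zeta\phi|\le Cn\ell^{-1/2}\bfE|\phi(0)|+2\bfE|\phi^{(n)}(0)-\phi^\infty| .
\]
Letting $\ell\to\infty$ and then $n\to\infty$ contradicts~\eqref{eq:lowerflux}.
\end{proof}

\section{Typical height and central limit theorem for $\alpha=3/2$}\label{sec:crit}

In the rest of the article $\alpha=3/2$. We write $X_n:=m_0^{\Lambda_n}(\lambda\eta)$ for the thermal mean of $\phi_n(0)$.

\subsection{Response to a change of field}

\begin{lemma}\label{lem:response}
The following bounds hold uniformly in $h$ and $n\ge1$.
\begin{enumerate}
\item If $V=\Lambda_n$, then $|m_0(h+f)-m_0(h)|\le C(1+\|f\|_*)$, where
\[
\|f\|_*^2:=n\max_{|x|\le n/2}f(x)^2+n^{-1/2}\sum_x\frac{f(x)^2}{\kappa_{\Lambda_n}(x)}.
\]
\item If $V$ is $\T$ or $\Lambda_N$, $|V|\ge16n$ and $|f|\le n^{-1/2}\one_{\Lambda_n}$, then
\[
\max_{x\in\Lambda_n}|m_x(h+f)-m_x(h)|\le C\ln\ln(|V|/n).
\]
\item If $V$ is $\T$ or $\Lambda_N$, $|V|\ge16$ and $\phi\sim\mu^h$, then $E(\phi(0)-m_0(h))^2\le C(\ln\ln|V|)^2$.
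\end{enumerate}
\end{lemma}

\begin{proof}
Take the coupling of Lemma~\ref{lem:coupling}. Apply (G3) on $\Lambda_r$ to each marginal. The two conditional fields differ by $f(x)+\sum_{y\notin\Lambda_r}J_{xy}D(y)$. By~\eqref{eq:comp} and~\eqref{eq:max},
\begin{equation}\label{eq:interior}
\max_{\Lambda_r}|m(h+f)-m(h)|\le1+\max_{\Lambda_r}\frac{|f|}{\kappa_{\Lambda_r}}+ED^\#(r).
\end{equation}

\underline{Proof of (1).} Keep only the second sum in $\mathcal E(D)$ and apply Young's inequality. With $\kappa=\kappa_{\Lambda_n}$, this gives $E\sum\kappa D^2\le C\sum\kappa+C\sum f^2/\kappa$. As $\kappa\ge cn^{-1/2}$, we obtain $E\|D\|^2\le Cn(1+\|f\|_*^2)$. By the maximal inequality, some $0\le r\le n/2$ satisfies $ED^\#(r)\le C(1+\|f\|_*)$. Use this $r$ in~\eqref{eq:interior}.

\smallskip
\underline{Proof of (2).} For $n\le r\le|V|$, let $V_r$ be the ball of radius $r$ around $0$ in $V$. Let $s_r$ be the root mean square of $D$ on $V_r$, and $s^*:=\sup_rs_r$. We have
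\[
|D(x)|\le|D(y)|+1+(|D(x)-D(y)|-1)_+ .
\]
Take root mean squares over $(x,y)\in V_r\times V_R$ with $r\le R$, where $J_{xy}\ge cR^{-3/2}$. Use also $\kappa_V\ge c|V|^{-1/2}$. This gives
\[
s_r\le s_R+1+C\big(\mathcal E(D)\sqrt R/r\big)^{1/2},\qquad s_{|V|}\le1+C\big(\mathcal E(D)/\sqrt{|V|}\big)^{1/2}.
\]
Iterate along $r_0=r$ and $r_{i+1}=\min(2r_i^{3/2}n^{-1/2},|V|)$. This sequence reaches $|V|$ in at most $CL$ steps, where $L:=\ln\ln(|V|/n)$. Before it does, $\sqrt{r_{i+1}}/r_i\le C2^{-i/4}n^{-1/2}$. Therefore
\[
s^*\le CL+C(\mathcal E(D)/\sqrt n)^{1/2}.
\]
Lemma~\ref{lem:coupling} gives $E\mathcal E(D)\le C\sqrt n(1+Es^*)$, and so $Es^*\le CL$. For $|y|\le2n+1$ we have $D^*(y)\le(D\one_{V_{4n}})^*(y)+Cs^*$. By the maximal inequality, some $r\in[n,2n]$ satisfies $ED^\#(r)\le CL$. Use this $r$ in~\eqref{eq:interior}.

\smallskip
\underline{Proof of (3).} By (2) with $n=1$,
\[
\frac1\beta\ln Ee^{\pm\beta(\phi(0)-m_0(h))}=\pm\int_0^1\big(m_0(h\pm s\one_{\{0\}})-m_0(h)\big)\,ds\le C\ln\ln|V| .
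\]
Conclude with Markov's inequality.
\end{proof}

\subsection{Comparison with the torus}

\begin{proposition}\label{prop:transfer}
Let $1\le n\le M/16$ and $m=m^\T(\lambda\eta)$. Then $\|m_0-\bar m_{\Lambda_n}-X_n\|_2\le C$.
\end{proposition}

\begin{proof}
Sample $\phi$ from the torus model, and let $b$ be the field that it induces on $\Lambda_n$. Write $b=t\kappa_{\Lambda_n}+f$ with $t:=\bar\phi_{\Lambda_n}$. By (G3), $m_0=E[m_0^{\Lambda_n}(\lambda\eta+b)]$. By (G1), (G2) and Lemma~\ref{lem:response}(1),
\[
|m_0^{\Lambda_n}(\lambda\eta+b)-t-X_n|\le C(1+\|f\|_*).
\]
It therefore suffices to prove $\bfE\|f\|_*^2\le C$.

We have $f(x)=\sum_{y\notin\Lambda_n}J_{xy}(\phi(y)-t)-\kappa_\T t$. Split $\T\setminus\Lambda_n$ into its positive and negative parts $I^\pm$. Let $I_j^\pm$ consist of the $j$ sites of $I^\pm$ closest to $\Lambda_n$. With $s:=n-|x|$, a summation by parts gives
\[
|f(x)|\le C\sum_\pm\sum_{j=1}^{|I^\pm|}\frac j{(s+j)^{5/2}}|\bar\phi_{I_j^\pm}-t|+\frac C{\sqrt M}\big(|t|+|\bar\phi_{I^+}|+|\bar\phi_{I^-}|\big).
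\]
By~\eqref{eq:arcs}, $\|\bar\phi_{I_j^\pm}-t\|_2\le C(1+|\ln(j/n)|)$, and the last term has norm at most $Cn^{-1/2}$. The right-hand side thus has norm at most $C(1+s)^{-1/2}\ln(2+n/(1+s))$. It is also decreasing in $s$, which controls the maximum over $|x|\le n/2$. Since $\kappa_{\Lambda_n}(x)\asymp(1+s)^{-1/2}$,
\[
\bfE\|f\|_*^2\le C+Cn^{-1/2}\sum_{s=0}^n(1+s)^{-1/2}\ln^2\Big(2+\frac n{1+s}\Big)\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:order}]
Take $16N\le M<32N$. The upper bound follows from Lemma~\ref{lem:dirichlet} and~\eqref{eq:arcs}.

For the lower bound, the argument for~\eqref{eq:lowerflux} shows that the left side of~\eqref{eq:spec} is at least $c\ell$ when $C\le\ell\le M$. Divide by $\ell$ and sum over powers of $2$. For every $k$,
\[
\sum_{\ell=2^j\le M}\ell^{-1}|k|_M\min(\ell^2,k^{-2})\le C,
\]
so $q_1=\sum_k\nu(k)\ge c\ln M-C$. By Lemma~\ref{lem:response}(3), Proposition~\ref{prop:transfer} with $n=N$, and~\eqref{eq:arcs}, we have $|\sqrt{v_N}-\sqrt{q_1}|\le C\ln\ln N$.
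\end{proof}

\subsection{Decomposition into independent annuli}
For integers $0\le a<b$, let $Z_{a,b}$ be the average of $m^\T(\lambda\eta)$ over $\Lambda_{2^a}$, on the torus of size $M=2^{b+4}$.

\begin{proposition}\label{prop:annuli}
For each integer $T\ge1$ there are independent centred variables $(Y_j)_{j\ge1}$, with $(Y_j^2)_{j\ge1}$ uniformly integrable, such that
\[
\|Y_j-Z_{(j-1)T,jT}\|_2\le C\ln(2+T),\qquad\limsup_{N\to\infty}\frac{\|\phi_N(0)-S_N\|_2}{\sqrt{\ln N}}\le\frac{C\ln(2+T)}{\sqrt T}.
\]
Here $S_N:=Y_1+\dots+Y_K$ with $K:=\lfloor(\log_2N)/T\rfloor$, and $C$ does not depend on $T$.
\end{proposition}

\begin{proof}
\underline{Step 1: one annulus.} Let $\mathcal F_a$ be generated by $\eta|_{\Lambda_{2^a}}$, and let $\Delta_{a,b}:=X_{2^b}-X_{2^a}$. Two applications of Proposition~\ref{prop:transfer}, together with~\eqref{eq:arcs}, give $\|\Delta_{a,b}-Z_{a,b}\|_2\le C$.

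Put $n:=2^a$, $L:=\ln(2+b-a)$ and $f:=n^{-1/2}\one_{\Lambda_n}$. On the torus of size $2^{b+4}$, let
\[
\Xi:=\frac{F(\lambda\eta+f)-F(\lambda\eta)}{\ip f\one},\qquad\text{so that}\qquad\frac{\partial\Xi}{\partial\eta_x}=\lambda\,\frac{m_x(\lambda\eta+f)-m_x(\lambda\eta)}{\ip f\one}.
\]
Lemma~\ref{lem:response}(2) gives $|\Xi-Z_{a,b}|\le CL$, and hence $|\bbE\Xi|\le CL$ by Lemma~\ref{lem:shell}. It also gives $|\partial\Xi/\partial\eta_x|\le CL/\sqrt n$ for $x\in\Lambda_n$. By the Efron--Stein inequality, $\|\Xi-\bbE[\Xi\mid\eta|_{\Lambda_n^c}]\|_2\le CL$. Define
\[
Y_{a,b}:=\bbE\big[\Xi\bigm|\eta|_{\Lambda_{2^b}\setminus\Lambda_{2^a}}\big]-\bbE\Xi .
\]
Since $\Delta_{a,b}$ is $\mathcal F_b$-measurable, projecting on $\mathcal F_b$ yields
\begin{equation}\label{eq:annulus}
\|\Delta_{a,b}-Y_{a,b}\|_2\le CL,\qquad\text{and so}\qquad\|\bbE[\Delta_{a,b}\mid\mathcal F_a]\|_2\le CL.
\end{equation}
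The variables $Y_j:=Y_{(j-1)T,jT}$ are independent, centred and satisfy the first bound.

\smallskip
\underline{Step 2: summing the errors.} Let $e(i,j):=\Delta_{iT,jT}-\sum_{i<l\le j}Y_l$, and let $e_p$ be the supremum of $\|e(i,j)\|_2$ over $0<j-i\le2^p$. For $i<j<l$ we have $e(i,l)=e(i,j)+e(j,l)$. The first term is $\mathcal F_{jT}$-measurable. The conditional expectation of the second given $\mathcal F_{jT}$ is controlled by~\eqref{eq:annulus}. Orthogonality gives
\[
e_0\le C\ln(2+T),\qquad e_{p+1}\le\sqrt2\,e_p+C\ln(2+2^pT).
\]
Hence $e_p\le C2^{p/2}\ln(2+T)$, and $\|e(0,K)\|_2\le C\sqrt K\ln(2+T)$. The remaining errors are $o(\sqrt{\ln N})$. Indeed, $\|X_1\|_2\le C$, Proposition~\ref{prop:transfer} and~\eqref{eq:arcs} give $\|X_N-X_{2^{KT}}\|_2\le C\sqrt T$, and Lemma~\ref{lem:response}(3) gives $\|\phi_N(0)-X_N\|_2\le C\ln\ln N$.

\smallskip
\underline{Step 3: uniform integrability.} When $b-a=T$ we have $f\le C2^{T/2}\kappa_\T$. By~\eqref{eq:comp}, $Y_j$ is a function of at most $M$ variables $\eta_x$ which is $C_T/\sqrt M$-Lipschitz in each of them. Its Doob martingale increments are therefore bounded by $C_T(1+|\eta_x|)/\sqrt M$. Split each increment according to whether $|\eta_x|\le R$, and recentre both parts conditionally. The first martingale is sub-Gaussian uniformly in $j$, by Azuma's inequality. The second tends to $0$ in $L^2$ as $R\to\infty$, uniformly in $j$.
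\end{proof}

\begin{proof}[Proof of the central limit theorem in Theorem~\ref{thm:crit}]
Fix $T$ large. By~\eqref{eq:order} and Proposition~\ref{prop:annuli}, $\|S_N\|_2^2\ge c\ln N$ for large $N$. Uniform integrability then gives Lindeberg's condition, so $S_N/\|S_N\|_2$ converges in law to $\mathcal N(0,1)$. Moreover,
\[
\limsup_{N\to\infty}\Big\|\frac{\phi_N(0)}{\sqrt{v_N}}-\frac{S_N}{\|S_N\|_2}\Big\|_2\le\frac{C\ln(2+T)}{\sqrt T}.
\]
Let $T\to\infty$.
\end{proof}

\section{Invisibility of the integers at strong disorder}\label{sec:strong}

In this section $\eta$ is Gaussian, $A=A_\T$, and $u:=\lambda A^{-1}\eta$ is the real-valued ground state on the torus. We fix $p\in\Z$ and set $\psi(x):=\cos(2\pi px/M)$. Constants may depend on $p$, and limits are taken as $M\to\infty$. For two random vectors, let
\[
\dist(X,X'):=\sup_\varphi|\bbE\varphi(X)-\bbE\varphi(X')|,
\]
where $\varphi$ ranges over the measurable functions bounded by $1$ and $1$-periodic in each coordinate.

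\subsection{The real-valued ground state modulo one}
We rely on two published results.
\begin{itemize}
\item Fr\"ohlich and Zegarlinski~\cite{FZ91} (see also~\cite[Table 2]{CDFL26}): there is $\beta_*<\infty$ such that the chain with $\alpha=2$, $\lambda=0$ and $\beta=\beta_*$ satisfies $\sup_N\mu_N[\phi(0)^2]<\infty$.
\item Regev and Stephens-Davidowitz~\cite[Theorem 2.1 and Proposition 4.3]{RSD17}: for a lattice $\mathcal L$ and a positive definite quadratic form $Q$, let $f_{\mathcal L}(x):=\sum_{n\in\mathcal L}e^{-Q(n+x)}/\sum_{n\in\mathcal L}e^{-Q(n)}$. Then
\begin{equation}\label{eq:RSD}
f_{\mathcal L}(x)^2f_{\mathcal L}(y)^2\le f_{\mathcal L}(x+y)f_{\mathcal L}(x-y),\qquad f_{\mathcal M}\le f_{\mathcal L}\ \text{ for every sublattice }\mathcal M\subset\mathcal L.
\end{equation}
\end{itemize}
For $f:\Z\to\R$, let $\mathcal D(f):=\sum_{\{x,y\}}(f(x)-f(y))^2/|x-y|^2$. The Fourier symbol of this form is of order $|k|$. Let $\xi$ be the centred Gaussian vector on $\Lambda_{2M}$ with $\Var\ip n\xi=\beta_*\mathcal D(n)/(4\pi^2)$ for real $n$ supported in $\Lambda_{2M}$. Define $\Gamma$ by $\Gamma(0)=0$ and $\Gamma(x+1)-\Gamma(x)=\xi(x)$. Let $U$ be uniform on $[0,1]$ and independent of everything else.

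\begin{lemma}\label{lem:gamma}
If $\Psi$ is smooth with compact support in $(-2,2)$, then
\[
\dist\big(\Gamma+U+\Psi(\cdot/M),\Gamma+U\big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $2y$ be the discrete gradient of $\Psi(\cdot/M)$. The vector $\Gamma+U$ modulo $1$ is determined by its increments modulo $1$ and by its value at $0$, which is uniform and independent of them. So it suffices to prove $\dist(\xi+2y,\xi)\to0$.

Let $\varrho$ be the density of $\xi$ modulo $1$, which is a periodised Gaussian. By the first inequality in~\eqref{eq:RSD} and the Fourier expansion of $\varrho$,
\[
\int\sqrt{\varrho(x+y)\varrho(x-y)}\,dx\ge\frac{\varrho(y)}{\varrho(0)}=E\cos(2\pi\ip ny)\ge1-2\pi^2E\ip ny^2 .
\]
Here $n$ is the integer-valued chain on $\Lambda_{2M}$ with weight $e^{-\beta_*\mathcal D(n)/2}$. Convergence of the Hellinger affinity to $1$ implies convergence in total variation, so we only need $E\ip ny^2\to0$.

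After completing the square, the second inequality in~\eqref{eq:RSD} says that the Laplace transform of this chain increases with the domain. So does its covariance form. By~\cite{FZ91}, the limit is a finite translation-invariant form. It therefore has a finite spectral measure $\nu_*$, and $E\ip ny^2\le\int|\hat y|^2d\nu_*$. Now $\hat y(0)=0$ and $|\hat y(k)|\le C\min(1,(M|k|)^{-1})$. Dominated convergence concludes the proof.
\end{proof}

\begin{proposition}\label{prop:shift}
There is an absolute constant $\lambda_*$ such that $\dist(u+t\psi,u)\to0$ for all $\lambda\ge\lambda_*$ and $t\in\R$.
\end{proposition}

\begin{proof}
\underline{Step 1: two copies.} To $f:\Z\to\R$ associate the functions $f^1(x):=f(M+|x|)$ and $f^2(x):=f(-M-|x|)$ on $\T$. Since $a(k)^2\le C|k|_M$, every $g:\T\to\R$ satisfies
\[
\|Ag\|^2\le C\sum_{\{x,y\}}\frac{(g(x)-g(y))^2}{d(x,y)^2}+\frac CM\|g\|^2 .
\]
Let $\bar f$ be the average of $f$ on $\Lambda_{2M}$. We have $d(x,y)\ge||x|-|y||$ and $\sum_{\Lambda_{2M}}(f-\bar f)^2\le CM\mathcal D(f)$. Hence $\|A(f^i-\bar f)\|^2\le C\mathcal D(f)$.

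Let $z^1,z^2\in\R^\T$ have total sum $\ip{z^1+z^2}\one=0$, and define $z$ on $\Z$ by $\ip zf=\sum_i\ip{z^i}{f^i}$. Then $\ip z\Gamma=\ip n\xi$ with $n(x)=\sum_{y>x}z(y)$. Consequently,
\[
\Var\sum_i\ip{z^i}{\Gamma^i}\le C\int_{-\pi}^\pi\frac{|\hat z(k)|^2}{|k|}\,dk\le C\sup_{f\in\ell^2(\Z)}\frac{\ip zf^2}{\mathcal D(f)}\le\lambda_*^2\sum_i\|A^{-1}z^i\|^2
\]
for an absolute constant $\lambda_*$. The last step uses $\ip zf=\sum_i\ip{A^{-1}z^i}{A(f^i-\bar f)}$.

Let $u^1,u^2$ be independent copies of $u$. For $\lambda\ge\lambda_*$, this comparison of covariances shows that, modulo a common additive constant, $(u^1,u^2)$ has the law of $(\Gamma^1,\Gamma^2)$ plus an independent Gaussian vector. The constant is absorbed by $U$. Apply Lemma~\ref{lem:gamma} with $\Psi$ supported in $(0,2)$ and such that $\Psi(1+s)=t\cos(2\pi ps)$ for $s\in[0,1/2]$. We obtain
\begin{equation}\label{eq:twocopies}
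\dist\big((u^1+U+t\psi,\,u^2+U),\ (u^1+U,\,u^2+U)\big)\to0 .
\end{equation}

\underline{Step 2: removing $U$.} For a test function $\varphi$, let $\chi(v):=\varphi(v+t\psi)-\varphi(v)$ and $\Phi(s):=\bbE\chi(u+s)$. By~\eqref{eq:twocopies}, uniformly in $\varphi$,
\[
\int_0^1\Phi(s)^2\,ds=\bbE\big[\big(\varphi(u^1+U+t\psi)-\varphi(u^1+U)\big)\chi(u^2+U)\big]\to0 .
\]
The average $\bar u_\T$ is independent of $u-\bar u_\T$ and is Gaussian with variance $\lambda^2/(\kappa_\T^2M)\ge c$. So $\Phi$ is $C$-Lipschitz, and $\Phi(0)\to0$ uniformly in $\varphi$.
\end{proof}

\subsection{Macroscopic modes of the error}

\begin{proposition}\label{prop:modes}
Let $\lambda\ge\sqrt2\lambda_*$ and $w:=m^\T(\lambda\eta)-u$. Then $M^{-1}\ip w\psi\to0$ in $L^2$.
\end{proposition}

\begin{proof}
For $v\in\R^\T$, define
\[
\mathcal V(v):=F(Av)-\tfrac12\ip v{Av},\quad R_t(v):=\frac{\mathcal V(v+t\psi)-\mathcal V(v)}{\sqrt M},\quad W(v):=\frac{\ip{m(Av)-v}{A\psi}}{\sqrt M}.
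\]
These functions are $1$-periodic in each coordinate, and $R_t(v)=\int_0^tW(v+s\psi)\,ds$. The vector $\psi$ is an eigenvector of $A$ with eigenvalue of order $M^{-1/2}$. We must therefore show that $W(u)\to0$ in $L^2$.

\smallskip
\underline{Step 1: deterministic bounds.} By convexity of $F$,
\begin{equation}\label{eq:semiconvex}
\mathcal V(v+z)\ge\mathcal V(v)+\ip{\nabla\mathcal V(v)}z-\tfrac12\ip z{Az}.
\end{equation}
Take $z=t\psi-\lfloor t\psi+U\rfloor$, so that $\mathcal V(v+z)=\mathcal V(v+t\psi)$, and average over $U$. The vector $z$ has mean $0$, and $(z(x)-z(y))^2$ has mean at most $\min(1,|t||\psi(x)-\psi(y)|)$. So $\ip z{Az}$ has mean at most $C\sqrt{M(1+|t|)}$. This bounds $R_t(v)$ from below. Since $R_t(v)=-R_{-t}(v+t\psi)$, we get
\[
|R_t|\le C\sqrt{1+|t|}.
\]
Taking instead $z=\pm t\psi$ in~\eqref{eq:semiconvex} gives
\begin{equation}\label{eq:WR}
|W|\le(|R_t|+|R_{-t}|)/t+Ct,\qquad t>0 .
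\end{equation}
In particular $|W|\le C$.

\smallskip
\underline{Step 2: noise sensitivity.} Write $u=u'+u''$, where $u',u''$ are independent copies of $u/\sqrt2$. For $S\ge1$ and any $v$,
\[
|\bbE W(v+u'')|\le\frac{|\bbE R_S(v+u'')|}S+\frac CS\int_0^S\dist(u''+s\psi,u'')\,ds\le\frac C{\sqrt S}+o(1),
\]
by Proposition~\ref{prop:shift} and dominated convergence. The error is uniform in $v$. Letting $S\to\infty$, we find that $\bbE[R_t(u)\mid u']\to0$ uniformly, for each fixed $t$.

\smallskip
\underline{Step 3: superconcentration.} Let $b_j$ be the squared norm of the projection of $R_t(u)$ on the $j$-th Wiener chaos of $\eta$. Step 2 says that $\sum_{j\ge0}2^{-j}b_j\to0$. On the other hand,
\[
\nabla_\eta R_t(u)=\lambda M^{-1/2}\big(m(\lambda\eta+tA\psi)-m(\lambda\eta)-t\psi\big).
\]
As $|A\psi|\le C\kappa_\T$, the bound~\eqref{eq:comp} gives $\sum_jjb_j=\bbE\|\nabla_\eta R_t(u)\|^2\le C(1+t^2)$. These two facts imply $\sum_jb_j\to0$, that is, $R_t(u)\to0$ in $L^2$. By~\eqref{eq:WR}, $\limsup\|W(u)\|_2\le Ct$ for every $t>0$.
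\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(1)]
Let $\lambda\ge\sqrt2\lambda_*$. Fix $T$, and let $n=2^{(j-1)T}$ and $M=2^{jT+4}$ with $j\to\infty$. Then $Z_{(j-1)T,jT}=\bar u_{\Lambda_n}+\bar w_{\Lambda_n}$.

The field $w$ is translation invariant in law. Its spectral measure has bounded mass on dyadic shells, by Lemma~\ref{lem:shell} and~\eqref{eq:symbol}. So the frequencies $2\pi p/M$ with $|p|>P$ contribute at most $C4^TP^{-2}$ to $\bbE\bar w_{\Lambda_n}^2$. Each of the other frequencies has vanishing mass, by Proposition~\ref{prop:modes}. Hence $\bar w_{\Lambda_n}\to0$ in $L^2$. The expansion of $a(k)$ gives
\[
\bbE\bar u_{\Lambda_n}^2=\frac{\lambda^2}M\sum_k\frac{|\hat\one_{\Lambda_n}(k)|^2}{|\Lambda_n|^2a(k)^2}=\frac{\lambda^2}{8\pi^2}\,T\ln2+O(1).
\]
Since the $Y_j$ are independent, Proposition~\ref{prop:annuli} yields
\[
\limsup_{N\to\infty}\Big|\sqrt{\frac{v_N}{\ln N}}-\sqrt{\frac{\lambda^2}{8\pi^2}}\Big|\le\frac{C\ln(2+T)}{\sqrt T}.
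\]
Let $T\to\infty$.
\end{proof}

\section{Visibility of the integers at weak disorder}\label{sec:weak}

In this section $\eta$ is Gaussian, $h=\lambda\eta$, $\lambda$ is small and $\beta\ge e^{1/\lambda}$. The constants $C,c$ are \emph{absolute}. We set $\eps:=e^{-c_0/\lambda}$, where $c_0\in(0,1/2]$ is an absolute constant fixed in the proof of Lemma~\ref{lem:step}. Thus $\eps\le\lambda^2$ and $1/\beta\le\lambda^2\eps$. Let $L$ be the power of $2$ in $[\lambda^{-3},2\lambda^{-3})$.

\subsection{Truncated models}
For a power of two $\ell\le M$, identify the $\ell$-blocks with the points of $\T_{M/\ell}$. Let $d_\ell(x,y)$ be the distance between the blocks of $x$ and $y$, and define
\[
K_\ell(x,y):=\max\big(1,\ell d_\ell(x,y)+\ell-1\big)^{-3/2},\qquad K_\infty:=0,\qquad A_\ell:=A_\T+K_\ell .
\]
The entries of $K_\ell$ are non-increasing in $\ell$, and $K_1=J$ off the diagonal. So $A_\ell$ is ferromagnetic and $A_1$ is diagonal. The row sums of $A_\ell$ equal a constant $\kappa_\ell\asymp\ell^{-1/2}$, and $\kappa_\infty=\kappa_\T$. Moreover,
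\begin{equation}\label{eq:short}
|A_\ell(x,y)|\le Cd(x,y)^{-3/2}\min(1,\ell/d(x,y)),\qquad x\ne y .
\end{equation}
Let $F_\ell$ be the free energy for $A_\ell$. Let $g_B$ be the functions of Lemma~\ref{lem:block} for $A_\ell$ and the $\ell$-blocks. The mean height $\gamma_\ell(s):=\bbE g_B'(s)$ does not depend on $B$. It is odd and non-decreasing, and $\gamma_\ell(s+1)=\gamma_\ell(s)+1$. We shall propagate the property
\begin{equation}\label{eq:H}
\gamma_\ell(3/8)\le\eps
\end{equation}
from $\ell$ to $L\ell$. In the next three lemmas we assume~\eqref{eq:H} and $L\ell\le M$, and we put $\theta_+:=\kappa_{L\ell}/\kappa_\ell\asymp\lambda^{3/2}$.

\begin{lemma}\label{lem:theta}
The variable $\Theta_B:=\max_{|s|\le1/3}|g_B'(s)|$ satisfies $\bbE\Theta_B^2\le C\lambda^2\eps$. If $\phi$ is sampled with matrix $A_\ell$ and field $h+\kappa_\ell s$, where $|s|\le1/6$, then $\bfE\bar\phi_B^2\le C\lambda^2\eps$.
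\end{lemma}

\begin{proof}
By convexity, $g_B'(1/3)\le24(g_B(3/8)-g_B(1/3))$. The right side has mean in $[0,\eps]$. By the Gaussian Poincar\'e inequality and Lemma~\ref{lem:block}(3), its variance is at most
\[
\frac{C\lambda^2}{\kappa_\ell^2\ell^2}\,\bbE\sum_yc_{By}\le C\lambda^2\big(\gamma_\ell(3/8)-\gamma_\ell(1/3)\big)\le C\lambda^2\eps .
\]
The lower bound on $g_B'(-1/3)$ is symmetric, which proves the first claim. By (G2),
\[
F_\ell(h+\kappa_\ell s\pm\tfrac16\kappa_\ell\one_B)-F_\ell(h+\kappa_\ell s)\le\tfrac16\kappa_\ell\ell\,\Theta_B .
\]
Equivalently, $E\exp(\beta\kappa_\ell\ell(\pm\bar\phi_B-\Theta_B)/6)\le1$. Hence $E\bar\phi_B^2\le2\Theta_B^2+C/\beta^2$.
\end{proof}

\subsection{Response to a small uniform field}
The Gaussian disorder smooths the function $\gamma_\ell$. This provides the contraction in the induction.

\begin{lemma}\label{lem:small}
One has $\gamma_\ell(\theta_+)\le C\lambda^{1/6}\eps$.
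\end{lemma}

\begin{proof}
Let $b:=\kappa_\ell\theta_+$. Couple sequentially $\phi\sim\mu^h$ and $\phi'\sim\mu^{h+b}$, both with matrix $A_\ell$. We have $0\le b\le\kappa_\ell$. By (G1)--(G3) and induction along the ordering, $D:=\phi'-\phi$ takes values in $\{0,1\}$. By~\eqref{eq:H} and Lemma~\ref{lem:theta},
\begin{equation}\label{eq:Dsmall}
\bfE\ip\one D\le M\eps,\qquad\bfE\bar D_B^2\le C\lambda^2\eps .
\end{equation}
Let $R$ be a power of $2$ with $R\asymp\lambda^{-2/3}\ell$. Partition $\T$ into arcs $I$ of length $R$, with an independent uniform offset. Let $\mathcal R$ be the sum of $|A_\ell(x,y)|D(x)D(y)$ over the pairs $\{x,y\}$ lying in different arcs. The configurations $\chi_I:=\phi+D\one_I$ satisfy
\begin{align*}
\sum_I\big(\mathcal H^h(\chi_I)-\mathcal H^h(\phi)\big)&=\mathcal H^h(\phi')-\mathcal H^h(\phi)+\mathcal R,\\
\sum_I\big(\Ent(\chi_I)-\Ent(\phi)\big)&\ge\Ent(\phi')-\Ent(\phi),
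\end{align*}
the second line by~\eqref{eq:chain}. So (G4) gives
\[
\sum_I\big(F_\ell(h+2b\one_I)-F_\ell(h)\big)\ge F_\ell(h+b)-F_\ell(h)+bE\ip\one{\phi'}-E\mathcal R .
\]
Put $\Phi_I(s):=\bbE F_\ell(h+s\one_I)$. Since $\bbE F_\ell(h+b)\ge\bbE F_\ell(h)$, for each offset
\begin{equation}\label{eq:cut}
bM\gamma_\ell(\theta_+)\le\sum_I\big(\Phi_I(2b)-\Phi_I(0)\big)+\bfE\mathcal R .
\end{equation}

We first bound the sum. Integrating the average of $h$ on $I$ shows that $\Phi_I$ is the convolution of a convex function with a Gaussian of standard deviation $\tau:=\lambda/\sqrt R$. So $\Phi_I''(s)e^{s^2/(2\tau^2)}$ is the Laplace transform of a positive measure, hence convex. It is also even, so it is non-decreasing on $[0,\infty)$. Thus $\Phi_I''(s)\le\sqrt e\,\Phi_I''(s')$ for $0\le s\le s'\le\tau$, and
\[
\Phi_I(s)-\Phi_I(0)\le s^2\Phi_I'(\tau)/\tau,\qquad0\le s\le\tau .
\]
We have $b/\tau\asymp\lambda^{1/6}$ and $\tau\le3\kappa_\ell/8$. By (G2) and~\eqref{eq:H}, $\sum_I\Phi_I'(\tau)\le M\eps$. The sum in~\eqref{eq:cut} is therefore at most $CbM\lambda^{1/6}\eps$.

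We now average $\bfE\mathcal R$ over the offset. Two sites at distance $d$ are separated with probability at most $d/R$. By~\eqref{eq:short}, the sum of $d\,|A_\ell(x,y)|$ over the sites $y$ with $d\le\lambda^2\ell$ is at most $C\lambda\sqrt\ell$. For $d>\lambda^2\ell$ we have $d\,|A_\ell(x,y)|\le C\lambda^{-1}\ell^{-1/2}(1+d_\ell(x,y))^{-3/2}$. By~\eqref{eq:Dsmall}, the average of $\bfE\mathcal R$ is at most
\[
\frac{C\sqrt\ell}R\Big(\lambda\,\bfE\ip\one D+\frac M\lambda\max_B\bfE\bar D_B^2\Big)\le C\kappa_\ell M\lambda^{5/3}\eps\le CbM\lambda^{1/6}\eps .\qedhere
\]
\end{proof}

\subsection{Change of scale}
Let $M':=M/\ell$ and $\tilde A:=A_{\T_{M'}}$. We index the $\ell$-blocks by $i\in\T_{M'}$, and write $z\in\R^{M'}$ for the vector of block averages of $\phi$.

\begin{lemma}\label{lem:step}
Let $\ell'\in\{L\ell,\infty\}$, $\theta:=\kappa_{\ell'}/\kappa_\ell$ and $t\in[0,7/16]$. If $\phi$ is sampled with matrix $A_{\ell'}$ and field $h+\kappa_{\ell'}t$, then
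\[
\frac{\bbE F_{\ell'}(h+\kappa_{\ell'}t)-\bbE F_{\ell'}(h)}{\kappa_\ell M}+\frac c{M'}\bfE\ip z{\tilde Az}\le\int_0^{t\theta}\gamma_\ell(s)\,ds+C\lambda^2\eps .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: the block Hamiltonian.} Let $P_{ij}$ be the value of $\ell(K_\ell-K_{\ell'})/\kappa_\ell$ on the pair of blocks $(i,j)$. The matrix $P$ is symmetric, with non-negative entries and row sums $1-\theta$. Let $Q(z):=\sum_{\{i,j\}}P_{ij}(z_i-z_j)^2$. Then
\begin{equation}\label{eq:coercive}
Q(z)\le2\|z\|^2,\qquad Q(z)+\theta\|z\|^2\ge c\ip z{\tilde Az}.
\end{equation}
For the second bound, the off-diagonal block entries of $\ell K_\ell/\kappa_\ell$ are at least $c\,d(i,j)^{-3/2}$. The subtracted block matrix $\ell K_{\ell'}/\kappa_\ell$ has row sums at most $\theta$, so it lowers the form by at most $2\theta\|z\|^2$. Finally, $\kappa_{\T_{M'}}\le C\theta$.

Let $g_i^*$ denote the Legendre transform of $g_i$. Apply Lemma~\ref{lem:block}(2) to $A_\ell$ and optimise over $\psi$. The configurations with block averages $z$ then have total Boltzmann weight at most $\exp(\beta F_\ell(h)+\beta\kappa_\ell\ell\,\mathcal G(z))$, where
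\begin{align*}
\mathcal G(z)&:=-\sum_ig_i^*(z_i)+\tfrac12\ip z{Pz}+t\theta\sum_iz_i\\
&=\sum_i\big(\tfrac12z_i^2-g_i^*(z_i)\big)-\tfrac12Q(z)-\theta\sum_i\big(\tfrac12z_i^2-tz_i\big).
\end{align*}

\underline{Step 2: integer and fractional parts.} Write $z=n+y$ with $n$ integer-valued and $|y_i|\le1/2$. Let $\xi_i:=g_i(1)-\frac12$, which is centred because $\gamma_\ell(1-s)=1-\gamma_\ell(s)$. Lemma~\ref{lem:block}(1) gives
\[
\tfrac12z_i^2-g_i^*(z_i)=\tfrac12y_i^2-g_i^*(y_i)+\xi_in_i .
\]
By Young's inequality, \eqref{eq:coercive} and the bound $\frac12n_i^2-tn_i\ge\frac1{16}n_i^2$,
\[
\tfrac12Q(z)\ge\tfrac14Q(z)+\tfrac1{100}Q(n)-\tfrac1{25}\|y\|^2,\qquad\tfrac12z_i^2-tz_i\ge\tfrac1{128}z_i^2+\tfrac1{64}n_i^2-8y_i^2-ty_i .
\]
As $\theta\le\theta_+$ is small, there is an absolute $c_1>0$ such that
\begin{equation}\label{eq:G}
\mathcal G(z)\le-2c_1\ip z{\tilde Az}+\mathcal N+\sum_i\big(0.55\,y_i^2+t\theta y_i-g_i^*(y_i)\big),
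\end{equation}
where $\mathcal N:=\max_{n\in\Z^{M'}}\big(\ip\xi n-c_1\ip n{\tilde An}\big)$.

The $i$-th term of the sum in~\eqref{eq:G} is at most $g_i(t\theta)+C\Theta_i^2$. If $|y_i|\le20\Theta_i$, this follows from $t\theta y_i-g_i^*(y_i)\le g_i(t\theta)$. Otherwise we use $g_i^*(y_i)\ge(|y_i|-\Theta_i)/3$, which bounds the term by
\[
\tfrac13\Theta_i-\tfrac1{20}|y_i|\le-\tfrac23\Theta_i\le g_i(t\theta).
\]

\underline{Step 3: the integer part.} Let $\zeta:=\tilde A^{-1}\xi$ and $\Upsilon(s):=s^2\one_{\{|s|>c_1\}}$. For every integer $j$ we have $sj-c_1j^2\le C\Upsilon(s)$. Expanding $\ip\zeta{\tilde An}-c_1\ip n{\tilde An}$ over pairs and sites gives
\[
\mathcal N\le C\sum_{\{i,j\}}d(i,j)^{-3/2}\Upsilon(\zeta_i-\zeta_j)+\frac C{\sqrt{M'}}\sum_i\Upsilon(\zeta_i).
\]
By Lemma~\ref{lem:block}(3) and Schur's test, the map $\eta\mapsto\xi$ is $C\lambda$-Lipschitz for the Euclidean norms. By~\eqref{eq:symbol} and Plancherel's identity, $\zeta_i-\zeta_j$ is then a centred $C\lambda\sqrt{\ln(2d)}$-Lipschitz function of $\eta$, where $d=d(i,j)$. Gaussian concentration gives
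\[
\bbE\Upsilon(\zeta_i-\zeta_j)\le C\ln(2d)\exp\Big(-\frac c{\lambda^2\ln(2d)}\Big)\le Cd^{1/4}e^{-c_2/\lambda}
\]
for an absolute $c_2\in(0,1]$. The same holds for $\zeta_i$, with $d$ replaced by $M'$. We fix $c_0:=c_2/2$ and obtain $\bbE\mathcal N\le CM'e^{-c_2/\lambda}\le CM'\lambda^2\eps$.

\smallskip
\underline{Step 4: summation over $z$.} By~\eqref{eq:symbol}, the diagonal of $\tilde A^{-1}$ is bounded. Hence $\ip z{\tilde Az}\ge c\big(z_0^2+\sum_{i=1}^{M'-1}(z_i-z_{i-1})^2\big)$, and
\[
\sum_{z\in(\ell^{-1}\Z)^{M'}}e^{-c_1\beta\kappa_\ell\ell\ip z{\tilde Az}}\le(C\ell)^{M'}\le e^{C\kappa_\ell M}.
\]
We use this and~\eqref{eq:G} to bound $E\exp(c_1\beta\kappa_\ell\ell\ip z{\tilde Az})$. By Jensen's inequality,
\[
F_{\ell'}(h+\kappa_{\ell'}t)+c_1\kappa_\ell\ell\,E\ip z{\tilde Az}\le F_\ell(h)+\kappa_\ell\ell\Big(\mathcal N+\sum_i\big(g_i(t\theta)+C\Theta_i^2\big)\Big)+\frac{C\kappa_\ell M}\beta .
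\]
Finally, apply Jensen's inequality in the model with matrix $A_\ell$ and field $h$. Since $\ip z{Pz}\ge-\|z\|^2$, Lemma~\ref{lem:theta} gives $\bbE F_{\ell'}(h)\ge\bbE F_\ell(h)-C\kappa_\ell M\lambda^2\eps$. Take expectations in the last display, subtract this bound and divide by $\kappa_\ell M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(2)]
For $\ell=1$ the sites are independent. In the field $h+3\kappa_1/8$, the height at $x$ has weight proportional to $\exp(-\beta\kappa_1(\phi(x)-3/8-\lambda\eta_x/\kappa_1)^2/2)$. Splitting according to whether $|\lambda\eta_x|\le\kappa_1/16$ gives
\[
\gamma_1(3/8)\le Ce^{-c\beta}+Ce^{-c/\lambda^2}\le\eps .
\]
Assume~\eqref{eq:H} at a scale $\ell\le M/L$. Apply Lemma~\ref{lem:step} with $\ell'=L\ell$ and $t=7/16$. Its first term equals $\theta_+\int_0^{7/16}\gamma_{L\ell}$, which is at least $\theta_+\gamma_{L\ell}(3/8)/16$. By Lemma~\ref{lem:small},
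\[
\gamma_{L\ell}(3/8)\le C\gamma_\ell(\theta_+)+C\lambda^2\eps/\theta_+\le C(\lambda^{1/6}+\lambda^{1/2})\eps\le\eps .
\]
So~\eqref{eq:H} holds for every power $\ell$ of $L$ up to $M$.

For such $\ell\le M/L$, apply Lemma~\ref{lem:step} with $\ell'=\infty$ and $t=0$, which is the torus model. We get
\[
q_\ell-q_{L\ell}=\frac1{M'}\bfE\|z-\Pi_Lz\|^2\le\frac{\sqrt L}{M'}\bfE\ip z{\tilde Az}\le C\sqrt\lambda\,\eps\le\eps .
\]
Sum over these scales and bound the last term by~\eqref{eq:arcs}. This gives $q_1\le\eps\ln M+C(\lambda)$. By Lemma~\ref{lem:dirichlet}, $\limsup_Nv_N/\ln N\le C\eps$, which is at most $e^{-c_0/(2\lambda)}$ for small $\lambda$.
\end{proof}

\end{document}
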